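\documentstyle[aps,prl]{revtex}
\begin{document}
\draft

\title{Counter-Rotating Cycloids and Ordered Extra Spins in the
S=$1\over 2$ Quasi-One-Dimensional Antiferromagnet CaCu$_2$O$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We report a revised magnetic structure of CaCu$_2$O$_3$ and a mechanism for its
incommensurability. The 27 published magnetic Bragg intensities are shown to
violate a sum rule obeyed by cycloids on the regular Cu sites. The violation
reveals an additional ordered moment, midway between second-neighbor ladders and
0.7--0.9 \AA\ away from their Cu layer, at or near the Ca site. Its size,
0.024$\pm$0.010 $\mu_B$ per regular Cu atom, agrees with the number of Curie
spins that freeze at T$_N$. The new structure consists of two cycloids of
opposite handedness. With three adjustable parameters it lowers the reliability
index from R=0.18 to R=0.08. A mirror plane forbids all bilinear coupling between
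the two cycloids. For a quantum model in which the extra spins bridge the ladders
at random, we prove that the spin correlations peak at
$({1\over2}\pm\delta,{1\over2},{1\over2})$, where $2\pi\delta$ is a sum of
Dzyaloshinsky-Moriya angles. This holds at every temperature and for every
concentration of bridges, and accounts for the observed independence of $\delta$
of temperature and sample.
\end{abstract}

\section{Introduction}

When the leading interaction between the parts of an antiferromagnet is
frustrated, the ordered state is selected by terms that would otherwise be
negligible. Anisotropic exchange and dilute defects are the usual candidates. It
is seldom possible to show by diffraction which of them is at work.

The buckled-ladder compound CaCu$_2$O$_3$ is a long-standing example. Kiryukhin
{\it et al.} \cite{K} found that it orders at T$_N\approx25$ K with the wavevector
(0.429(5), $1\over2$, $1\over2$), incommensurate along the frustrated $a$
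direction. They described 27 magnetic reflections by a single spiral in the $ac$
plane and obtained R=0.18. They regarded this model as oversimplified and left the
origin of the incommensurability open. They also found a Curie term, equivalent to
3\% of the Cu atoms, which largely disappears below T$_N$.

Later work established the main exchange constants and the excitation spectrum
\cite{Kim,Sengupta,Bordas,Lake}. Ruck {\it et al.} \cite{Ruck} showed that the
compound is deficient in Ca and contains excess Cu near the Ca site. The work
closest to ours is the ESR study of Goiran {\it et al.} \cite{Goiran}. These
authors argued that the Curie spins are Cu$^{2+}$ ions outside the ladders, and
proposed that they couple second-neighbor ladders. We adopt this idea. They
associated the coupling with the weak commensurate Bragg peak, and suggested that
it might also assist the incommensurate order. To our knowledge, the extra spins
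have not been detected in magnetic diffraction, the wavevector has not been
derived, and the refinement of Ref. \cite{K} has not been improved.

In this paper, we show that the extra spins are visible in the published
incommensurate intensities. A ratio of three structure factors, which cannot
exceed 1 for a cycloid on the regular sites, equals 0.73(2) for $l={1\over2}$ and
1.20(5) for $l={3\over2}$. These two numbers give the size and the position of the
extra moment. We also show that adjacent ladders carry cycloids of opposite
handedness. The resulting structure gives R=0.082 with the extra moment fixed at
the Ca site, and R=0.076 when its position is adjusted. The wavevector follows
from an exact property of a disordered S=$1\over2$ model.

The paper is organized as follows. Section II describes the data and their
reduction. Section III treats the symmetry of the interactions and the ordering
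wavevector. In Section IV, we derive the sum rule, refine the structure, and
compare the extra moment with the susceptibility. Section V is a summary.

\section{Data and Details of the Analysis}

No new measurements are reported. We use the structural parameters (T=10 K) and
the magnetic intensities (T=12 K) of Ref. \cite{K}. The space group is
{\it Pmmn}, with $a$=9.949 \AA, $b$=4.078 \AA, and $c$=3.460 \AA. The ladders run
along $b$ and form two subsystems related by inversion. Subsystem A has Cu atoms
at $(0.0829,{3\over4},0.8436)$ and $(0.4171,{3\over4},0.8436)$, which we call the
left (L) and right (R) legs. Subsystem B lies in the planes $y={1\over4}$. Along
$a$, the A and B ladders alternate.

The Ca site at $({3\over4},{3\over4},0.6370)$ lies in the same $ac$ plane as the
Cu atoms of A, midway between two A ladders. We denote by X a site on the line
$({3\over4},{3\over4},z)$ and count it as part of A. Its image under inversion
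belongs to B. Relative to $({3\over4},{3\over4},0.8436)$, the two facing legs are
at $(\pm w,0,0)$ with $w=0.3329$, and X is at $(0,0,\zeta)$. The Ca site has
$\zeta=-0.207$.

The intensities are listed in Table \ref{data}. The last three entries of Table II
of Ref. \cite{K} are printed with $k=1.5$, repeating earlier indices with
different calculated intensities. They continue the $k=2.5$ series, and we index
them accordingly.

For a circular cycloid in the $ac$ plane, the polarization and Lorentz factors
combine into
\begin{equation}
G=\left[(1+Q_y^2/Q^2)/\sin2\theta\right]^{1/2},
\end{equation}
which we evaluate for 30.5 meV neutrons. As in Ref. \cite{K}, we use the
$3d_{x^2-y^2}$ form factor \cite{Shamoto},
\begin{equation}
f=\langle j_0\rangle+{5\over7}(3u_3^2-1)\langle j_2\rangle
+\left[{3\over56}(35u_3^4-30u_3^2+3)
+{15\over8}(u_1^4-6u_1^2u_2^2+u_2^4)\right]\langle j_4\rangle .
\end{equation}
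The radial integrals are those tabulated for Cu$^{2+}$ \cite{Brown}. Here $u_1$,
$u_2$, and $u_3$ are the direction cosines of ${\bf Q}$ along $b$, along the
transverse Cu-O bond, and along the normal to the CuO$_4$ plaquette. For the legs
at $\pm w$ the normal is $(\pm\sin30^\circ,0,\cos30^\circ)$, which gives two form
factors $f_\pm$. We write $\bar f=(f_++f_-)/2$ and $\Delta=(f_+-f_-)/2$. For the X
site we use $f_0=\langle j_0\rangle$. The reduced amplitude of a reflection is
\begin{equation}
t=\sqrt{I}/(G\bar f).
\label{t}
\end{equation}

As a check, we have applied Eq. \ref{t} to the {\it calculated} intensities of
Ref. \cite{K}. The six strong reflections ($h$=1.43, 4.43) with $k\le{3\over2}$
all give $t$ between 37.3 and 39.1, so the two sets of corrections agree. For
$k={5\over2}$ the result is about 14\% lower, for a reason we have not identified.
A factor common to a row of fixed $k$ and $l$ does not affect the sum rule of
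Section IV.

The quality of a model is measured, as in Ref. \cite{K}, by
R$=\sum|\sqrt{I_{obs}}-\sqrt{I_{calc}}|/\sum\sqrt{I_{obs}}$. The value quoted
there is 0.18, and the published table gives 0.19. The quoted statistical errors
alone would produce R$\approx$0.04. Our parameters were found by a coarse search
by hand, so the R values of our fits are upper bounds on their minima.

\section{Magnetic Interactions and the Ordering Wavevector}

\subsection*{A. Decoupling of Adjacent Ladders}

The Heisenberg coupling between adjacent ladders cancels in the ordered state, and
anisotropic exchange has been suggested as a replacement \cite{K}. For spins in
the $ac$ plane, however, the anisotropic terms cancel as well.

Consider any configuration with spins in the $ac$ plane that alternate along $b$,
and reflect it in the mirror plane $y={3\over4}$. Spin is an axial vector, so its
$a$ and $c$ components change sign. An A site at $y={3\over4}+j$ is displaced by
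$-2j$, an even number of lattice spacings. A B site at $y={1\over4}+j$ is
displaced by $1-2j$, an odd number, which supplies a second change of sign. The
free energy of the crystal with its average symmetry therefore satisfies
\begin{equation}
{\cal F}[{\bf S}_A,{\bf S}_B]={\cal F}[-{\bf S}_A,{\bf S}_B].
\label{mirror}
\end{equation}
Every bilinear coupling between A and B vanishes, whatever its range. This
includes the Dzyaloshinsky-Moriya (DM), pseudo-dipolar, and dipolar interactions.
At the bilinear level, coherence along $a$ must come from a coupling between
second-neighbor ladders.

The same mirror fixes the relative handedness. At the wavevector
$(q,{1\over2},{1\over2})$, the quadratic part of ${\cal F}$ splits into two blocks
of opposite mirror parity. One contains the $ac$ components of A and the $b$
components of B. In the other, A and B are interchanged. Inversion maps one block
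onto the other. It sends $x$ to $-x$ without changing the spins, and thus reverses
the sense of a cycloid. Barring an accidental degeneracy within a block, the two
modes that condense at the continuous transition are therefore a cycloid on A and
a cycloid of the {\it opposite} handedness on B. The single spiral of Ref.
\cite{K} is not of this form. Alternating handedness is known in other compounds,
such as $\beta$-CaCr$_2$O$_4$ and NaCu$_2$O$_2$ \cite{Damay}.

\subsection*{B. Ladders Bridged by Extra Spins}

We now consider subsystem A, with S=$1\over2$ on every regular site and on an
arbitrary subset of the X sites. The model has antiferromagnetic bonds along the
legs, along $c$, and on the rungs. Each occupied X site is coupled to one R spin
and to its mirror image, the facing L spin of the next A ladder \cite{Goiran}. The
rungs and the bridges lie in a mirror plane normal to $b$, so their DM vectors are
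parallel to $b$ \cite{Moriya}. For each bond we take
\begin{equation}
H_{ij}=J_{ij}(S_i^zS_j^z+S_i^xS_j^x)+D_{ij}({\bf S}_i\times{\bf S}_j)_y
+J^y_{ij}S_i^yS_j^y ,
\label{H}
\end{equation}
with $J^y_{ij}$ arbitrary. We neglect the DM terms on the nearly straight legs and
on the weak bonds along $c$. We also neglect ring exchange, anisotropy within the
$ac$ plane, and the frustrated couplings to B.

Let $S^\pm=S^z\pm iS^x$, and write
$J_{ij}-iD_{ij}=-\tilde J_{ij}e^{-i\omega_{ij}}$ with $\tilde J_{ij}>0$. Then
\begin{equation}
H_{ij}=-{\tilde J_{ij}\over2}\left(e^{-i\omega_{ij}}S_i^-S_j^++{\rm H.c.}\right)
+J^y_{ij}S_i^yS_j^y .
\label{H2}
\end{equation}
Along the legs and along $c$, $\omega=\pi$. On a rung traversed from L to R,
$\omega=\pi+\alpha$, where $\tan\alpha=D/J$ for the rung. On the bond from R to X,
we write $\omega=\gamma/2$ if the exchange is ferromagnetic and
$\omega=\pi+\gamma/2$ if it is antiferromagnetic.

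The mirror $x={3\over4}$ maps the bond R$\to$X onto L$\to$X and reverses $D$.
Reversing the direction of the bond reverses $D$ again. Hence the bond X$\to$L has
the {\it same} angle as R$\to$X, and a bridge rotates the spin by $\gamma$ modulo
$2\pi$ for either sign of its exchange. We assume that $\alpha$ and $\gamma$ are
uniform. The strengths $\tilde J_{ij}$ may vary from bond to bond.

The angles $\omega_{ij}$ can be removed by rotating the spins about $b$, a
well-known device \cite{Perk,Kaplan}. In the cell $(n,j,p)$, define
\begin{equation}
\phi_L=n(\pi+\alpha+\gamma)+\pi(j+p),\qquad
\phi_R=\phi_L+\pi+\alpha,\qquad \phi_X=\phi_R+\omega_{RX},
\label{phi}
\end{equation}
where $\phi_X$ refers to the extra spin bonded to that R site. On every bond,
$\phi_j-\phi_i=\omega_{ij}$ modulo $2\pi$, whichever X sites are occupied. The
substitution $S_i^\pm=e^{\pm i\phi_i}\tilde S_i^\pm$ therefore removes all phases
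from Eq. \ref{H2}.

We next apply Marshall's sign argument \cite{Marshall}. Take a finite, connected
sample with open boundaries, and use the basis of eigenstates of the $S_i^y$. All
off-diagonal elements of the rotated Hamiltonian are nonpositive. Any two basis
states with the same total $S^y$ are connected by successive exchanges of bonded
spins. It follows that every element of $e^{-H/T}$ within such a sector is
positive. The operator $\tilde S_i^+\tilde S_j^-$ conserves total $S^y$, and its
matrix elements are nonnegative and not all zero. Thus, at every T$>0$,
\begin{equation}
\langle S_i^+S_j^-\rangle=e^{i(\phi_i-\phi_j)}C_{ij},\qquad C_{ij}=C_{ji}>0 .
\label{corr}
\end{equation}
The structure factor of the L spins, or of the R spins, is then
\begin{equation}
\sum_{ij}e^{i{\bf Q}\cdot({\bf r}_i-{\bf r}_j)}\langle S_i^+S_j^-\rangle
=\sum_{ij}C_{ij}\cos\left[{\bf Q}\cdot({\bf r}_i-{\bf r}_j)+\phi_i-\phi_j\right].
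\end{equation}
It attains its maximum exactly when all the cosines equal 1. By Eq. \ref{phi},
this occurs only at the reduced wavevector
\begin{equation}
\left({1\over2}-\delta,{1\over2},{1\over2}\right),\qquad 2\pi\delta=\alpha+\gamma .
\label{pitch}
\end{equation}
The correlator $\langle S^-S^+\rangle$ gives the satellite at ${1\over2}+\delta$.
In subsystem B both angles change sign, so the satellites coincide with those of A
and the handedness is reversed.

Equation \ref{pitch} is exact for the quantum model. It contains neither the
temperature, nor the exchange strengths, nor the number and arrangement of the
extra spins. The argument does not prove that long-range order exists, which we
take from experiment. It shows where the strongest peak must lie.

This result accounts for two observations of Ref. \cite{K}. The satellite
positions do not change with temperature. They are also the same in two crystals
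that differ in other magnetic properties. No lock-in at 3/7 is needed to explain
either fact. The measured $\delta=0.071(5)$ gives
$|\alpha+\gamma|=25.6^\circ\pm1.8^\circ$, and we take the sum to be positive on A.

The model also offers an explanation of the weak commensurate peak. If the
symmetric anisotropy has the standard superexchange form,
$J^y_{ij}={\rm sgn}(J_{ij})\tilde J_{ij}$, then removing only the angles $\alpha$
and $\gamma/2$ yields an isotropic Heisenberg model \cite{Kaplan}. The cycloid is
then degenerate with a N\'eel state polarized along $b$. That state is unaffected
by the rotation and scatters at $({1\over2},{1\over2},{1\over2})$. Small residual
anisotropies decide between the two, which is compatible with a sample-dependent
commensurate intensity \cite{K} and with a magnon gap below 1 meV \cite{Goiran}.

\section{Neutron Diffraction}

\subsection*{A. Sum Rule}

The test in this subsection does not rely on the model of Section III B. Consider
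any circular $ac$-plane cycloid confined to the regular sites, with arbitrary rung
angles and either handedness on each subsystem.

The interference between A and B contains the factor $e^{i\pi k}$, and so
alternates in sign along the series $k={1\over2},{3\over2},{5\over2}$. It cancels
between the two domains related by Eq. \ref{mirror}. Table \ref{data} shows no
such alternation, and we therefore add the intensities of A and B.

For the moment, set $f_+=f_-$. Apart from an overall phase, the amplitude from
each subsystem then has the form $c_+e^{2\pi ihw}+c_-e^{-2\pi ihw}$. All Cu atoms
of a subsystem have the same $z$, so the coefficients do not depend on $l$. Since
$1+2\cos2\pi w=0.005$, the amplitudes at $h$, $h+1$, and $h+2$ add to zero to this
accuracy, and they repeat with period 3 in $h$. The reduced amplitude $t$ is the
length of a vector formed from the amplitudes of A and B. The triangle inequality
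then gives
\begin{equation}
\Lambda\equiv{t(1.43)\over t(0.43)+t(2.43)}\le1 ,
\label{rule}
\end{equation}
and $\Lambda$ must be the same for all $k$ and $l$. For equal moments on the two
legs, $\Delta$ enters in quadrature and lowers $\Lambda$ by at most 3\% for
canting angles of the size found below.

Both statements fail (Table \ref{lam}). The three rows with $l={1\over2}$ agree
with one another and average to $\Lambda=0.73(2)$. The two rows with $l={3\over2}$
give $\Lambda=1.20(5)$. The model of Ref. \cite{K} gives 0.90--0.96 throughout.
The two equivalent $h=1.43$ reflections suggest a further error of 5\% in each
amplitude. Even when this is included, the two groups differ by five standard
deviations.

We have examined three other explanations. The first is an error in the
corrections. A scale factor common to a row cancels in $\Lambda$. Because
$t(0.43)\approx t(2.43)$, a factor varying smoothly along the row also cancels to
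first order. Moreover, the rows with $l={1\over2}$ give the same $\Lambda$ for $Q$
ranging from 1.2 to 4.2 \AA$^{-1}$, an interval that contains the
$({1\over2},{3\over2})$ row.

The second is an elliptical cycloid. Ellipticity also supplies a smooth factor.
For the canting found below, even a moment purely along $a$ or purely along $c$
changes $\Lambda$ by less than 4\% in the four rows with three consecutive
satellites. In addition, the $({1\over2},{3\over2})$ row gives
$t(3.43)/t(0.43)=1.07(11)$ and $t(4.43)/t(1.43)=1.07(7)$, although ${\bf Q}$ turns
by about $30^\circ$ within each pair. A circular cycloid requires both ratios to
be close to 1.

The third is spin density on oxygen, which is substantial in cuprates
\cite{Walters}. The oxygen atoms of the legs do not contribute at half-integer
$k$. To represent the other two, we give each one tenth of the Cu moment, in a
Slater $2p$ orbital directed along the bond:
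\begin{equation}
f_\pm\to f_\pm+0.2\,{1+\kappa^2-6\kappa^2u_2^2\over(1+\kappa^2)^4}\cos(Qu_2d),
\label{cov}
\end{equation}
with $d=1.9$ \AA\ and $\kappa=Q/(7.3\ {\rm \AA}^{-1})$. Individual amplitudes
change by up to 12\%, but $\Lambda$ is almost unchanged (Table \ref{lam}). The
same is true if a spherical form factor is used.

The dependence on $l$ therefore points to an ordered moment outside the Cu layer.
The data retain the period 3 in $h$, as expected for a site at a distance close to
$a/3$ from the legs. The X site has this property.

\subsection*{B. Zero-Field Magnetic Structure}

According to Eq. \ref{corr}, the ordered moments point along
$\hat{\bf z}\cos\phi_i+\hat{\bf x}\sin\phi_i$. The moments $m$ at $\pm w$ make
angles $\pm\gamma/2$ with their bisector, and the X moment lies along the
bisector. We write its value, averaged over occupied and empty sites, as
$2\epsilon m$. The extra moment per regular Cu atom is then $\epsilon m$.

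At $h={1\over2}-\delta$ modulo 1, the magnetic structure factor of A is
proportional to
\[
{1\over2}(\hat{\bf z}-i\hat{\bf x})\,m\left[f_+e^{i\psi}+f_-e^{-i\psi}
+2\epsilon f_0e^{2\pi il\zeta}\right],\qquad \psi=2\pi hw+\gamma/2 .
\]
The part of $\hat{\bf z}-i\hat{\bf x}$ normal to ${\bf Q}$ has squared modulus
$1+Q_y^2/Q^2$. Subsystem B gives the same intensity, by inversion. Hence
\begin{equation}
\sqrt{I}=KG\left[(\bar f\cos\psi+\epsilon f_0\cos2\pi l\zeta)^2
+(\Delta\sin\psi+\epsilon f_0\sin2\pi l\zeta)^2\right]^{1/2},
\label{I}
\end{equation}
where $K\propto m$. The observed wavevector fixes $\gamma=25.56^\circ-\alpha$.

The extra moment can be estimated without a fit. Neglect the second square in
Eq. \ref{I} and the differences between the form factors. At $h=1.43$,
$\cos\psi\approx-1$, while the cosines at $h=0.43$ and 2.43 add to $+1$. Thus
\begin{equation}
\Lambda={1-x_l\over1+2x_l},\qquad x_l=\epsilon\cos2\pi l\zeta .
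\label{x}
\end{equation}
The measured ratios give $x_{1/2}=0.111(12)$ and $x_{3/2}=-0.059(13)$. Since
$x_{3/2}/x_{1/2}=4\cos^2\pi\zeta-3$, we obtain
\begin{equation}
|\zeta|=0.21(1),\qquad \epsilon=0.14(2).
\end{equation}
The crystallographic Ca site has $|\zeta|=0.207$. This value was not used in the
estimate.

Table \ref{data} compares the full Eq. \ref{I} with all 27 reflections. In fit 1
the moment is fixed at the Ca site, and the three parameters are
\begin{equation}
K=33.5,\qquad \alpha=12^\circ,\qquad \epsilon=0.14 .
\end{equation}
The result is R=0.082. In fit 2 we keep $\alpha$ and $\epsilon$, and take
$\zeta=-0.25$ and $K=34.5$, which gives R=0.076. The largest failure of the
earlier model was at (1.43, $1\over2$, $1\over2$), where it predicted an intensity
of 4010 against the observed 2030 and 2330. Fit 1 gives 2410.

Part of the remaining error is a difference of scale between the four scattering
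planes. Taking $K=32.5$, 35.7, 34.5, and 38.2 in the $(h,k,k)$, $(h,k,3k)$,
$(h,3k,k)$, and $(h,5k,k)$ zones reduces R for fit 2 to 0.056. Our comparison with
Ref. \cite{K} uses a single scale.

Both new ingredients are needed. If there is no extra moment and $\Delta$ is
neglected, $t$ takes only three values, one for each class of $h$ modulo 3. The
minimum of R is reached at the medians of the observed $t$, weighted by $G\bar f$.
These are 21.3, 31.7, and 18.7, and they give R=0.11, even though the three values
are unconstrained. Equation \ref{I} with $\epsilon=0$ also requires $\Lambda=1$.
The best values are then 21.0, 38.9, and 17.9, with R=0.15.

Counter-rotation is tested by $\alpha$. The DM vectors of A and B are opposite. In
a single spiral, the rung canting therefore follows the spiral on one subsystem
and opposes it on the other, and it cancels from the intensity to first order.
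Setting $\alpha=0$ in fit 2 and readjusting the scale raises R from 0.076 to 0.12.
The data thus favor a canting that follows the cycloid on both subsystems.

With the covalent form factor of Eq. \ref{cov}, the values $\alpha=10^\circ$,
$\epsilon=0.11$, $\zeta=-0.25$ also give R$\approx$0.08. From the spread of these
results we estimate $\alpha=12^\circ\pm5^\circ$, $\epsilon=0.14\pm0.03$, and
$|\zeta|c=0.7$--0.9 \AA. The angle between the rung spins is
$168^\circ\pm5^\circ$, within the earlier range of $160^\circ\pm20^\circ$. The
rung supplies about half of the twist per cell, and each bridge bond supplies
about $7^\circ$. Both angles are of the order of the relative $g$-shift of
Cu$^{2+}$, as expected for DM interactions \cite{Moriya}.

The sign of $\zeta$ is not established, since $\zeta=+0.25$ gives R=0.082. That
position lies on the same line, close to the center of a plaquette of a B ladder.
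Nor do unpolarized intensities show which subsystem is right-handed.

\subsection*{C. Ordered Moment of the Extra Spins}

For the model of Ref. \cite{K}, the strong reflections have $t\approx0.98K$. The
calculated intensities of that work therefore correspond to $K\approx39$, for a
moment of $0.20\pm0.07\ \mu_B$. On the same calibration our structure has
$m=0.17\pm0.06\ \mu_B$, and
\begin{equation}
\epsilon m=0.024\pm0.010\ \mu_B\ \ \mbox{per regular Cu atom.}
\end{equation}

The susceptibility provides an independent value. The Curie term corresponds to
3\% of the Cu atoms above T$_N$ and to less than 1\% below it \cite{K}. If the
missing 2--3\% are fully polarized, each with about 1 $\mu_B$, they carry
0.02--0.03 $\mu_B$ per Cu atom. The agreement involves no further parameter. Spins
released at chain breaks, as proposed in Ref. \cite{K}, would occupy regular sites
and could not make $\Lambda$ depend on $l$. The diffraction data therefore support
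the off-ladder location proposed in Ref. \cite{Goiran}, and show that these spins
take part in the incommensurate order.

The sign of $\epsilon$ is also reasonable. For an ion at the Ca site, the
straightest superexchange path passes through the O(2) atom at $z=0.128$ to the Cu
layer at $z=-0.156$, with a bond angle of $165^\circ$. This exchange should be
antiferromagnetic. That layer is antiparallel to the one at $z=0.844$, so the
extra spin should be parallel to the latter. This means $\epsilon>0$, as found.

The structure can be tested further. Equation \ref{x} predicts $\Lambda>1$ for the
unmeasured rows with $l={5\over2}$. In crystals with different Curie constants,
$\epsilon m$ should follow the number of frozen spins while $\delta$ stays fixed.

\section{Summary}

We have reanalyzed the magnetic diffraction data for CaCu$_2$O$_3$. They violate a
sum rule for cycloids on the regular Cu sites. They are well described by two
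counter-rotating cycloids, together with an ordered moment of
0.024$\pm$0.010 $\mu_B$ per Cu atom at or near the Ca site. This moment matches
the Curie spins that freeze at T$_N$. The reliability index falls from 0.18 to
0.08 with three adjustable parameters.

Symmetry forbids bilinear coupling between the cycloids on adjacent ladders. In a
model in which the extra spins join second-neighbor ladders, the
incommensurability is exactly the sum of the DM angles of a rung and a bridge,
divided by $2\pi$. It is independent of temperature and of the concentration of
extra spins.

The individual DM angles have been fitted rather than calculated, and we have not
treated the field-induced transition. Since the extra moment is inferred from a
single published data set, a measurement at larger $l$ would be a valuable check.

\begin{table}
\caption{Observed intensities \protect\cite{K}, correction factors, and reduced
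amplitudes $t$. The last four columns give $\protect\sqrt{I}$ as observed, as
calculated in Ref. \protect\cite{K}, and as calculated from Eq. \protect\ref{I}.
Reflections measured at $(h,-k,-l)$ are listed under $(h,k,l)$. The observed
amplitudes add to 574.0. The absolute deviations, before rounding, add to 111.5,
47.2, and 43.6 for the three calculations.}
\label{data}
\begin{tabular}{lcccccccccc}
$(h,k,l)$&$I_{obs}$&$G$&$f_0$&$f_+$&$f_-$&$t$&Obs.&Ref. \cite{K}&Fit 1&Fit 2\\
\tableline
(0.43, 0.5, 0.5)&1770(30)&2.109&0.931&0.944&0.928&21.3&42.1&40.9&42.5&43.1\\
(1.43, 0.5, 0.5)&2030(70)&1.820&0.899&0.928&0.875&27.5&45.1&63.3&49.1&51.3\\
(1.43, 0.5, 0.5)&2330(30)&1.820&0.899&0.928&0.875&29.4&48.3&63.3&49.1&51.3\\
(2.43, 0.5, 0.5)&580(20)&1.537&0.838&0.877&0.795&18.7&24.1&28.8&25.5&25.9\\
(5.43, 0.5, 0.5)&162(23)&1.120&0.568&0.612&0.505&20.4&12.7&13.1&12.5&12.7\\
\tableline
(0.43, 1.5, 0.5)&746(25)&1.737&0.752&0.722&0.705&22.0&27.3&21.9&27.0&27.3\\
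($-$0.43, 1.5, 0.5)&706(35)&1.737&0.752&0.705&0.722&21.4&26.6&21.9&27.0&27.3\\
(1.43, 1.5, 0.5)&1290(175)&1.652&0.729&0.711&0.659&31.7&35.9&43.8&33.6&35.1\\
(2.43, 1.5, 0.5)&363(20)&1.521&0.683&0.671&0.589&19.9&19.1&23.6&19.5&19.8\\
(3.43, 1.5, 0.5)&210(50)&1.387&0.622&0.609&0.507&18.7&14.5&13.8&17.1&17.2\\
(4.43, 1.5, 0.5)&360(25)&1.274&0.550&0.534&0.422&31.1&19.0&23.1&17.9&18.7\\
(5.43, 1.5, 0.5)&70(40)&1.188&0.475&0.454&0.343&17.7&8.4&10.0&10.1&10.2\\
\tableline
(0.43, 2.5, 0.5)&268(15)&1.482&0.515&0.461&0.446&24.4&16.4&10.2&14.8&15.0\\
($-$0.43, 2.5, 0.5)&270(40)&1.482&0.515&0.446&0.461&24.5&16.4&10.2&14.8&15.0\\
(1.43, 2.5, 0.5)&525(15)&1.455&0.501&0.455&0.408&36.5&22.9&20.3&18.4&19.3\\
(2.43, 2.5, 0.5)&170(60)&1.407&0.474&0.427&0.351&23.8&13.0&10.5&11.6&11.8\\
(3.43, 2.5, 0.5)&110(25)&1.348&0.436&0.380&0.284&23.4&10.5&6.9&10.2&10.3\\
(4.43, 2.5, 0.5)&190(20)&1.291&0.391&0.323&0.215&39.7&13.8&11.7&9.8&10.4\\
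\tableline
(0.43, 0.5, 1.5)&200(20)&1.249&0.696&0.797&0.758&14.6&14.1&17.6&15.9&14.9\\
(1.43, 0.5, 1.5)&1290(60)&1.223&0.675&0.815&0.694&38.9&35.9&36.0&32.5&34.7\\
(2.43, 0.5, 1.5)&225(20)&1.178&0.634&0.803&0.614&18.0&15.0&19.0&13.5&12.4\\
(3.43, 0.5, 1.5)&130(23)&1.128&0.578&0.765&0.530&15.6&11.4&13.0&12.0&11.3\\
(4.43, 0.5, 1.5)&676(80)&1.082&0.513&0.706&0.449&41.6&26.0&23.3&22.0&23.5\\
\tableline
(0.43, 1.5, 1.5)&136(12)&1.310&0.575&0.616&0.578&14.9&11.7&14.2&12.8&11.8\\
(2.43, 1.5, 1.5)&144(20)&1.245&0.527&0.634&0.443&17.9&12.0&14.9&11.3&10.4\\
(3.43, 1.5, 1.5)&150(30)&1.196&0.484&0.607&0.368&21.0&12.2&10.5&9.6&9.0\\
(4.43, 1.5, 1.5)&390(110)&1.149&0.432&0.560&0.295&40.2&19.7&18.9&17.4&18.7\\
\end{tabular}
\end{table}

\begin{table}
\caption{The ratio $\Lambda$ of Eq. \protect\ref{rule}. The three observed columns
use the $3d_{x^2-y^2}$ form factor, the spherical form factor, and the covalent
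form factor of Eq. \protect\ref{cov}. Equivalent reflections are averaged. The
error in the first row reflects the difference between the two $h=1.43$
measurements. In the last row $h=1.43$ was not measured, and $h=4.43$ is used
instead.}
\label{lam}
\begin{tabular}{lcccccc}
&\multicolumn{3}{c}{Observed}&\multicolumn{3}{c}{Calculated}\\
$(k,l)$&$3d_{x^2-y^2}$&Spherical&Covalent&Ref. \cite{K}&Fit 1&Fit 2\\
\tableline
(0.5, 0.5)&0.71(3)&0.71&0.71&0.90&0.72&0.74\\
(1.5, 0.5)&0.76(5)&0.76&0.76&0.91&0.70&0.73\\
(2.5, 0.5)&0.76(7)&0.77&0.75&0.94&0.68&0.70\\
(0.5, 1.5)&1.20(5)&1.20&1.18&0.96&1.08&1.25\\
(1.5, 1.5)&1.23(18)&1.18&1.27&0.95&1.07&1.24\\
\end{tabular}
\end{table}

\end{document}
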